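\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{obs}{Observation}[section]

\newcommand{\Konig}{K\"{o}nig}
\newcommand{\KED}{\textsc{K\"{o}nig Edge Deletion}}
\newcommand{\SED}{\textsc{Stable Edge Deletion}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\ked}{\mathsf{ked}}
\newcommand{\sed}{\mathsf{sed}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\medskip}

\title{The Approximation Threshold of {\Konig} Edge Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\Konig} if it has a matching and a vertex cover of the same size. Majumdar, Neogi, Raman and Vaishali proved that deciding whether $k$ edge deletions can make a graph {\Konig} is W[1]-hard. We determine how well this problem can be approximated on $n$-vertex graphs. Unless FPT $=$ W[1], no fixed-parameter algorithm achieves ratio $o(n)$, or even ratio $n/h(k)$, however slowly the computable function $h$ tends to infinity. This is optimal: for every $\varepsilon>0$ we achieve ratio $\varepsilon n$ in polynomial time. We also answer the question left open by the same authors, by showing that edge deletion to stable graphs is W[1]-hard. It is in fact NP-hard and W[1]-hard to approximate within $n^{1-\varepsilon}$. Finally, both problems are W[1]-complete under randomized reductions.
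\end{abstract}

\section{Introduction}

In any graph, the size of a matching is at most the size of a vertex cover. Graphs in which equality can be attained are called {\Konig}-Egerv\'ary graphs, or {\Konig} graphs. They include the bipartite graphs and can be recognized in polynomial time~\cite{Deming}. The larger class of \emph{stable} graphs is obtained by allowing the vertex cover to be fractional. These are the graphs whose matching game has a non-empty core (see~\cite{Bock}).

Mishra et al.~\cite{MRSSS} studied deletion to {\Konig} graphs. The vertex version is fixed-parameter tractable (FPT) and has an $O(\log n\log\log n)$-approximation. For the edge version, {\KED}, they proved NP-hardness of approximation within $2.88$, and ruled out every constant factor under the Unique Games Conjecture. Majumdar, Neogi, Raman and Vaishali~\cite{MNRV} later showed that {\KED} is W[1]-hard, even on graphs with a perfect matching. Their reduction separates optimum $k$ from optimum at least $k+1$, so it leaves room for good FPT approximations. We know of no stronger lower bound for this problem.

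For edge deletion to stable graphs, Bock et al.~\cite{Bock} proved hardness within $2-\varepsilon$ under the Unique Games Conjecture. Koh and Sanit\`a~\cite{KS} gave an $O(\Delta)$-approximation, where $\Delta$ is the maximum degree, and excluded constant factors for edge-weighted graphs. Sanit\`a and Verberk~\cite{SV} report constant-factor hardness for the problem, citing among others a personal communication of Gottschalk. Whether the problem is FPT is the open question with which~\cite{MNRV} ends.

In this paper we find the exact approximation threshold of {\KED}. Ratio $o(n)$ is impossible in FPT time unless FPT $=$ W[1] (Theorem~\ref{thm:hard}), while ratio $\varepsilon n$ is possible in polynomial time for every $\varepsilon>0$ (Theorem~\ref{thm:alg}). So allowing FPT time does not move the threshold. We then show that edge deletion to stable graphs is W[1]-hard and cannot be approximated within $n^{1-\varepsilon}$, where the exponent is optimal (Theorem~\ref{thm:stable}). Lastly, we give randomized reductions from both problems to \textsc{Clique} (Theorem~\ref{thm:member}), which is evidence that their hardness cannot be raised from W[1] to W[2].

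\section{Preliminaries}

Graphs are finite, simple and unweighted, and $n$ denotes the number of vertices of the input graph $G=(V,E)$. We write $\mu(G)$ for the matching number, $\vc(G)$ for the vertex cover number, and $e_G(I)$, or $e(I)$, for the number of edges with both ends in $I$. The graph $G$ is {\Konig} if $\mu(G)=\vc(G)$. A \emph{{\Konig} edge deletion set} is a set $F\subseteq E$ such that $G-F$ is {\Konig}, and $\ked(G)$ is the least size of such a set.

\defproblem{\KED}{A graph $G$ and an integer $k$.}{Is $\ked(G)\le k$?}

\subsection{Parameterized Complexity and Approximation}

We follow the terminology of~\cite{book}. The parameter is $k$, and FPT time means $f(k)n^{O(1)}$ for a computable $f$. \textsc{Clique} is NP-complete, and W[1]-complete when parameterized by the clique size. The Exponential Time Hypothesis (ETH) implies that, for some $\delta>0$, 3-SAT with $\ell$ clauses cannot be solved in time $O(2^{\delta\ell})$~\cite{IPZ}.

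An algorithm has \emph{ratio} $\rho=\rho(k,n)$ if, given $(G,k)$ with optimum at most $k$, it returns a solution of size at most $\max\{1,\rho\}\cdot k$. As usual in this setting, a ratio $o(n)$ means a ratio at most $n/h(n)$ for some computable, non-decreasing and unbounded $h$.

\subsection{Fractional Vertex Covers}

A fractional vertex cover is a vector $y\in[0,1]^V$ with $y_u+y_v\ge1$ for all $uv\in E$. We write $y(S)=\sum_{v\in S}y_v$. The minimum of $y(V)$ equals the fractional matching number $\mu_f(G)$. It is attained by a half-integral vector, and it is half the matching number of the bipartite double cover of $G$~\cite{LP}. We have $\mu\le\mu_f\le\vc$, and $G$ is \emph{stable} if $\mu(G)=\mu_f(G)$. Summing the constraints over a matching gives the following.

\begin{obs}\label{obs:slack}
If $M$ is a matching and $y$ is a fractional vertex cover with $y(V)=|M|$, then $y_u+y_v=1$ for all $uv\in M$, and $y_v=0$ for every vertex $v$ not saturated by $M$.
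\end{obs}

\subsection{Properties of {\Konig} Graphs}

Call $I\subseteq V$ \emph{admissible} if some matching matches every vertex of $V\setminus I$ to a vertex of $I$. The next lemma restates a standard characterization~\cite{MRSSS,MNRV}.

\begin{lemma}\label{lem:adm}
The edges inside an admissible set form a {\Konig} edge deletion set, and $\ked(G)$ is the minimum of $e(I)$ over all admissible sets $I$.
\end{lemma}
\begin{proof}
After the edges inside an admissible set $I$ are deleted, $V\setminus I$ is a vertex cover of the same size as a matching. Conversely, let $G-F$ be {\Konig} with minimum vertex cover $S$. By Observation~\ref{obs:slack}, a maximum matching of $G-F$ matches $S$ into $V\setminus S$. So $V\setminus S$ is admissible, and all edges inside it belong to $F$.
\end{proof}

The \emph{blocks} of a matching $M$ are its edges and the singletons of its unsaturated vertices. They partition $V$. A block is \emph{irregular} for a vertex cover $C$ if it is contained in $C$, and \emph{regular} otherwise. Thus $C$ contains exactly one end of a regular edge of $M$, and does not contain a regular unsaturated vertex.

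\begin{obs}\label{obs:blocks}
Exactly $|C|-|M|$ blocks are irregular for $C$.
\end{obs}

\section{Inapproximability of {\Konig} Edge Deletion}

This section proves the following theorem.

\begin{theorem}\label{thm:hard}
Let $g,h$ be computable functions into the positive integers, with $h$ non-decreasing and unbounded. The following hold for {\KED}, even on graphs with a perfect matching.
\begin{enumerate}
\item Unless $\mathrm{FPT}=\mathrm{W[1]}$, no FPT algorithm has ratio $n/h(k)$, and none has ratio $g(k)\,n/h(n)$.
\item Unless ETH fails, no algorithm running in time $f(k)n^{o(k)}$ has ratio $g(k)\,n/h(n)$.
\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has ratio $n^{1-\varepsilon}$, for any fixed $\varepsilon>0$.
\end{enumerate}
\end{theorem}

As in~\cite{MNRV}, a choice is made by deleting a pendant edge. To make every inconsistent choice cost a linear number of edges, we let all choices share one collection of equality tests, taken from the Hadamard code. Codes were used to create gaps in parameterized problems in~\cite{KLM}.

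\medskip\noindent\textbf{The Reduction.}
We start from a constraint satisfaction problem (CSP) with $p$ variables, alphabet $\Sigma$ and $q$ constraints. Constraint $i$ consists of a set $X_i$ of variables and a non-empty list $L_i$ of allowed assignments $X_i\to\Sigma$. Let $m=\sum_i|L_i|$.

The reduction has two free parameters: an even integer $r\ge2$, and a power of two $N=2^d\ge\max\{16mr,|\Sigma|\}$. Identify $\Sigma$ with a subset of $\mathbb F_2^d$ and put $k=qr$. The graph $G$ has the following parts.
\begin{itemize}
\item \emph{Tests.} For each variable $x$ and each $z\in\mathbb F_2^d$, there are two adjacent vertices $u_{x,z,0}$ and $u_{x,z,1}$, which form a test pair.
\item \emph{Items.} For each $i$ and each $\tau\in L_i$, there are $r$ vertices, called items of constraint $i$ with label $\tau$. Each of them is adjacent to $u_{x,z,\langle z,\tau(x)\rangle}$ for all $x\in X_i$ and all $z$. Each also has its own pendant neighbour.
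\item \emph{Selectors.} For each $i$, there are $r$ vertices adjacent to all items of constraint $i$. Let $C$ be the set of all $k$ selectors.
\item \emph{The guard.} There is a complete bipartite graph with sides $A$ and $B$, each of size $N$. Every selector is adjacent to all of $A\cup B$.
\end{itemize}
We have $n=2pN+2mr+k+2N$, so $N\le n\le(2p+3)N$. With $\gamma=8q(2p+3)$, this gives
\begin{equation}\label{eq:gap}
rN/8\ge kn/\gamma\qquad\text{and}\qquad rN/8>k.
\end{equation}
The graph has a perfect matching. It consists of the test pairs, the pendant edges, $k/2$ edges from $C$ to $A$, $k/2$ edges from $C$ to $B$, and a matching of the rest of the guard.

\begin{claim}\label{cl:yes}
If the CSP is satisfiable, then $\ked(G)\le k$.
\end{claim}
\begin{proof}
Let $\sigma$ be a satisfying assignment. For each $i$, choose the $r$ items of constraint $i$ with label $\sigma|_{X_i}$. Let $I$ consist of the chosen items, all pendant vertices, the set $B$, and all vertices $u_{x,z,b}$ with $b\ne\langle z,\sigma(x)\rangle$.

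Match the selectors to the chosen items, the other items to their pendant vertices, $A$ to $B$, and each test vertex to its partner. This shows that $I$ is admissible. The only edges inside $I$ are the $k$ pendant edges of the chosen items.
\end{proof}

For the converse, fix an admissible set $I$ and a matching $M$ of $V\setminus I$ into $I$. A selector is \emph{good} if it lies outside $I$ and $M$ matches it to an item. Otherwise it is \emph{bad}.

\begin{claim}\label{cl:guard}
If $t$ selectors are bad, then $e(I)\ge tN/4$.
\end{claim}
\begin{proof}
Let $\alpha=|A\cap I|$, $\beta=|B\cap I|$ and $c=|C\cap I|$, so that $c\le t$. The $t-c$ bad selectors outside $I$ and the $2N-\alpha-\beta$ guard vertices outside $I$ are matched to distinct vertices of $I\cap(A\cup B\cup C)$. Hence $t-c+2N-\alpha-\beta\le\alpha+\beta+c$, that is,
\[\alpha+\beta\ge N+t/2-c.\]
Also $\alpha\beta\ge N(\alpha+\beta-N)$, because $(N-\alpha)(N-\beta)\ge0$. Therefore
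\[
e(I)\ge\alpha\beta+c(\alpha+\beta)\ge N(t/2-c)+c(N+t/2-c)\ge tN/2-t^2/2.
\]
The claim follows since $t\le k\le N/2$.
\end{proof}

\begin{claim}\label{cl:no}
If the CSP is unsatisfiable, then $e(I)\ge rN/8$. Hence $\ked(G)\ge rN/8$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:guard}, we may assume that fewer than $r/2$ selectors are bad. Then every constraint has at least $r/2$ items in $I$. Form $r/2$ disjoint \emph{rows}, each containing one such item from every constraint.

If both vertices of a test pair lie outside $I$, then $M$ matches both of them to items. There are $mr$ items, so all but at most $mr/2$ test pairs meet $I$.

Consider a row. Since the CSP is unsatisfiable, two of its items have labels $\tau,\tau'$ with $\tau(x)\ne\tau'(x)$ for some variable $x$. For exactly $N/2$ vectors $z$ we have $\langle z,\tau(x)\rangle\ne\langle z,\tau'(x)\rangle$. For each such $z$, both $u_{x,z,0}$ and $u_{x,z,1}$ have a neighbour in the row. So at least $N/2-mr/2\ge N/4$ edges inside $I$ join the row to test vertices. Different rows give different edges, and the total is at least $rN/8$.
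\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By~\eqref{eq:gap} and Claims~\ref{cl:yes} and~\ref{cl:no}, an algorithm whose ratio on $(G,k)$ is less than $n/\gamma$ decides the CSP. We run it within its time bound, and accept if it returns a {\Konig} edge deletion set of size less than $rN/8$. In each case below, $N$ is the least power of two that meets all the stated requirements.

An instance $(\Gamma,\kappa)$ of \textsc{Clique} with at least one edge is a CSP with $p=\kappa$ variables over $V(\Gamma)$ and $q=\binom\kappa2$ adjacency constraints. Here $\gamma$ depends only on $\kappa$. For ratio $n/h(k)$, take the least even $r\ge2$ with $h(qr)>\gamma$. For ratio $g(k)n/h(n)$, take $r=2$ and require $h(N)>\gamma g(k)$. Both are parameterized reductions, which proves part~1. For part~3, take $r=2$ and require $N>\gamma^{1/\varepsilon}$. This reduction runs in polynomial time.

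For part~2, fix $q\ge2$ and split a 3-CNF formula with $\ell$ clauses into $q$ groups of at most $\lceil\ell/q\rceil$ clauses. We may assume that each group is satisfiable. For each pair of groups, introduce a CSP variable whose value encodes an assignment to the Boolean variables occurring in both groups. Constraint $i$ involves the $q-1$ pairs containing $i$, and lists the tuples induced by the satisfying assignments of group $i$. This CSP is satisfiable exactly when the formula is, and $|\Sigma|,|L_i|\le8^{\lceil\ell/q\rceil}$.

Take $r=2$ and require $h(N)>\gamma g(k)$. Then $k=2q$ and $n=O_q(8^{\ell/q})$. The assumed algorithm thus decides the formula in time $O_q(2^{\delta_q\ell})$, where $\delta_q\to0$ as $q\to\infty$. This contradicts ETH.
\end{proof}

\section{An Optimal Approximation Algorithm}

We now show that the ratios excluded by part~1 of Theorem~\ref{thm:hard} cannot be raised to any constant multiple of $n$.

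\begin{theorem}\label{thm:alg}
For every $\varepsilon\in(0,1]$, there is a deterministic algorithm that, given $G$, finds in time $n^{O(1/\varepsilon^3)}$ a {\Konig} edge deletion set of size at most $\max\{1,\varepsilon n\}\cdot\ked(G)$.
\end{theorem}

We first round a linear program on graphs whose degrees are a small fraction of $n$. We then reduce the general case to this one.

\subsection{Graphs of Small Degree}

The next lemma uses region growing, as in~\cite{GVY,KPRT}. The usual analysis loses a logarithmic factor. We avoid this loss by charging a small boundary to the number of vertices in the region, and a large boundary to the weight of the region.

\begin{lemma}\label{lem:round}
Let $\eta\in(0,1]$ be rational, and let $H$ be a graph with at most $n$ vertices and maximum degree at most $\eta^2n$. Let $M$ be a matching of $H$, and put $\lambda=\vc(H)-|M|$. In polynomial time we can find a set $J\subseteq V(H)$ that meets every block of $M$ and satisfies $e_H(J)\le160\eta\lambda n$.
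\end{lemma}
\begin{proof}
Let $U$ be the set of unsaturated vertices, and write $\bar v$ for the mate of a saturated vertex $v$. Call a walk $v_0v_1\dots v_\ell$ \emph{alternating} if $v_{2i-1}v_{2i}\in M$ for all $1\le i\le\ell/2$. Its other edges are arbitrary. Given vertex weights $x\ge0$, the weight of the walk is $\sum_{i=0}^{\ell}x_{v_i}$. Let $d(u,v)$ be the least weight of an alternating walk of odd length from $u$ to $v$, or $\infty$ if there is none.

We minimize $X=\sum_vx_v$ subject to $x\ge0$ and
\begin{align*}
d(u,u')&\ge1&&\text{for all }u,u'\in U\text{, possibly equal},\\
x_u=x_{\bar u}\quad\text{and}\quad d(u,u)+d(\bar u,\bar u)&\ge2&&\text{for all }u\bar u\in M.
\end{align*}
This is a linear program, with one inequality for each relevant walk or pair of walks. Shortest path computations give a separation oracle, so it can be solved in polynomial time~\cite{GLS}. From now on $x$ is an optimal solution.

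\begin{claim}\label{cl:lp}
$X\le4\lambda$.
\end{claim}
\begin{proof}
Let $C$ be a minimum vertex cover of $H$, and let $W$ be the union of its irregular blocks. Then $|W|\le2\lambda$ by Observation~\ref{obs:blocks}. Give weight $2$ to the vertices of $W$ and weight $0$ to the others.

An odd alternating walk that avoids $W$ and starts outside $C$ alternates between $V(H)\setminus C$ and $C$, so it ends in $C$. Hence every odd alternating walk with both ends in $(V(H)\setminus C)\cup W$ meets $W$. This set contains $U$ and an end of every edge of $M$, so the weights are feasible.
\end{proof}

\noindent\textbf{The Rounding.}
Initially $J$ is empty and all vertices are \emph{active}. The active vertices will always form a union of blocks. To \emph{discard} a block, we add all its vertices to $J$, deactivate them, and \emph{charge} all edges incident to them. We begin by discarding every block whose vertices have weight at least $1/8$. This charges at most $8X\eta^2n\le8\eta Xn$ edges.

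We then work in rounds until no vertex is active. Let $H'$ be the subgraph induced by the vertices that are active at the start of a round. If $U$ contains an active vertex, let $R$ be the set of all active vertices of $U$. Otherwise let $R=\{u\}$ for an active vertex $u$ with $d(u,u)\ge1$, which exists by the second constraint. In both cases, every odd alternating walk with both ends in $R$ has weight at least $1$.

Let $\delta(v)$ be the least weight of an alternating walk of even length in $H'$ from $R$ to $v$. For $t\in[1/8,1/2)$, put
\[
B_t=\{v:\delta(v)\le t\},\qquad
\bar B_t=\{\bar v:v\in B_t\setminus U\},\qquad
\partial_t=N_{H'}(B_t)\setminus\bar B_t .
\]
We have $R\subseteq B_t$, because active vertices have weight less than $1/8$.

\begin{claim}\label{cl:ball}
The set $B_t$ is independent. For each active vertex $w$, the set of all $t$ with $w\in\partial_t$ has measure at most $2x_w$.
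\end{claim}
\begin{proof}
Suppose that $v,v'\in B_t$ are adjacent. Take a lightest walk from $R$ to $v$, then the edge $vv'$, then the reverse of a lightest walk from $R$ to $v'$. This is an odd alternating walk with both ends in $R$ and weight at most $2t<1$, a contradiction.

Now let $w\in\partial_t$, with a neighbour $v\in B_t$. Then $w\notin B_t$. All active vertices of $U$ lie in $B_t$, so $w$ is saturated. Extending the walk to $v$ by $w$ and $\bar w$ gives $\delta(\bar w)\le t+2x_w$. As $w\notin\bar B_t$, we also have $\delta(\bar w)>t$. Thus $t\in[\delta(\bar w)-2x_w,\delta(\bar w))$.
\end{proof}

In particular, $B_t$, $\bar B_t$ and $\partial_t$ are pairwise disjoint, and $\int_{1/8}^{1/2}|\partial_t|\,dt\le2X$. The round is of one of two types.
\begin{enumerate}
\item Some $t\in[1/8,1/2)$ has $|\partial_t|\le16\eta X$. We add $B_t$ to $J$, deactivate $B_t\cup\bar B_t$, and charge the edges between $B_t$ and $\partial_t$.
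\item There is no such $t$. We choose $t\in[1/4,1/2)$ with $|\partial_t|\le8X$, which is possible by the bound on the integral. We add $B_t$ to $J$, deactivate $B_t\cup\bar B_t$, and discard every block that meets $\partial_t$.
\end{enumerate}
Only $1/8$, $1/4$ and the values $\delta(v)$ need to be tried for $t$, and every round deactivates $R$. So the procedure takes polynomial time. At the end, $J$ meets every block.

Every edge $vw$ inside $J$ is charged. This is clear if one of its ends was discarded. Otherwise, suppose that $v$ was deactivated no later than $w$, as a member of some $B_t$. Then $w\notin B_t$ by independence, and $w\notin\bar B_t$ because the vertices of $\bar B_t$ never enter $J$. So $w\in\partial_t$. Since $w$ was not discarded, the round was of type~1, and $vw$ was charged.

A round of type~1 charges at most $16\eta X|B_t|$ edges. The sets $B_t$ used in different rounds are disjoint, so these rounds charge at most $16\eta Xn$ edges in total.

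A round of type~2 discards at most $16X$ vertices, and so charges at most $16X\eta^2n$ edges. Let $Z$ be the set that it deactivates. For $\tau\in[1/8,1/4]$ we have $\partial_\tau\subseteq N_{H'}(B_t)\subseteq Z$. Hence Claim~\ref{cl:ball} gives
\[
2\eta X<\int_{1/8}^{1/4}|\partial_\tau|\,d\tau\le2x(Z).
\]
So there are at most $1/\eta$ rounds of type~2, and they too charge at most $16\eta Xn$ edges in total. Altogether, $e_H(J)\le40\eta Xn\le160\eta\lambda n$ by Claim~\ref{cl:lp}.
\end{proof}

\subsection{General Graphs}

Let $k=\ked(G)$. Fix an admissible set $I^*$ with $e(I^*)=k$, and put $S^*=V\setminus I^*$. These are used only in the analysis. Let $s\ge4$ be an integer and let $\eta=1/s$.

\begin{lemma}\label{lem:lift}
Given a set $D\subseteq V$ such that $G-D$ has maximum degree at most $\eta^2n$, we can find in polynomial time an admissible set $I$ with
\[e(I)\le160\eta(k+2b)n+2bn,\qquad\text{where }b=|D\cap I^*|.\]
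\end{lemma}
\begin{proof}
Let $G'$ be $G$ without the edges inside $D$. Find a maximum matching between $D$ and $V\setminus D$, and augment it to a maximum matching $M$ of $G'$. Augmentation keeps saturated vertices saturated, so no matching of $G'$ saturates more vertices of $D$ than $M$ does.

Take a matching of $S^*$ into $I^*$. At most $b$ of its edges lie inside $D$. Removing them leaves a matching of $G'$ that has at least $|S^*|-b$ edges and misses at most $2b$ vertices of $D$. Hence $|M|\ge|S^*|-b$, and the set $D_0$ of vertices of $D$ not saturated by $M$ has size at most $2b$.

Let $H=G-D$, and let $M_H$ consist of the edges of $M$ inside $H$. Then $|M_H|\ge|S^*|-b-|D|$. The set $S^*\setminus D$ covers all but at most $k$ edges of $H$, so
\[\vc(H)\le|S^*|-|D|+b+k\le|M_H|+k+2b.\]
Apply Lemma~\ref{lem:round} to $H$ and $M_H$ to obtain $J$, and put $I=J\cup D_0$.

The matching $M$ matches each vertex of $D\setminus D_0$ to a vertex of $H$ not saturated by $M_H$, and all such vertices are in $J$. It also matches each vertex of $V(H)\setminus J$ into $J$. Thus $I$ is admissible, and $e(I)\le e_H(J)+|D_0|n$.
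\end{proof}

We find a suitable $D$ by describing it with boundedly many vertices, in the manner of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:guess}
If $n\ge2s^3$, then in time $n^{O(s^3)}$ we can list sets $D\subseteq V$ such that each graph $G-D$ has maximum degree at most $\eta^2n$, and at least one of the sets satisfies $|D\cap I^*|\le2\eta k$.
\end{lemma}
\begin{proof}
Consider all $T,Y\subseteq V$ with $|T|\le2s^2$ and $|Y|\le2s^3$. Let $N(T)=\bigcup_{v\in T}N(v)$ and $D_1=N(T)\setminus Y$. List the set $D$ that consists of $D_1$ and all vertices with more than $\eta^2n$ neighbours outside $D_1$. The degree bound holds by definition.

Call a vertex of $I^*$ \emph{light} if it has at most $s$ neighbours in $I^*$. At most $2k/s$ vertices of $I^*$ are not light. Start with $T=\emptyset$, and always keep $Y=N(T)\cap I^*$. While some light vertex has more than $\eta^2n$ neighbours outside $D_1$, add it to $T$.

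Each step adds more than $\eta^2n-s\ge\eta^2n/2$ vertices to $D_1$. So the process stops with $|T|\le2s^2$ and $|Y|\le s|T|\le2s^3$. At that point $D_1\cap I^*=\emptyset$, and $D$ contains no light vertex. Hence $|D\cap I^*|\le2k/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $s=\lceil324/\varepsilon\rceil$. If $n<2s^3$, try all subsets of $V$ and find an optimal admissible set. Otherwise, apply Lemma~\ref{lem:lift} to every set listed by Lemma~\ref{lem:guess}, and keep the admissible set $I$ with the fewest edges. One listed set has $b\le2\eta k\le k/2$, so
\[e(I)\le320\eta kn+4\eta kn\le\varepsilon kn.\]
By Lemma~\ref{lem:adm}, the edges inside $I$ form the required solution.
\end{proof}

The exponent in Theorem~\ref{thm:alg} must depend on $\varepsilon$ unless FPT $=$ W[1]. Indeed, ratio $\varepsilon n$ with $\varepsilon=1/(2\gamma)$ decides \textsc{Clique} through the reduction of Section~3, and $\gamma$ depends only on the clique size.

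\section{Edge Deletion to Stable Graphs}

Let $\sed(G)$ be the least number of edges whose deletion makes $G$ stable. Every {\Konig} graph is stable, so $\sed(G)\le\ked(G)$.

\defproblem{\SED}{A graph $G$ and an integer $k$.}{Is $\sed(G)\le k$?}

The graphs of Section~3 have perfect matchings, so they are already stable, and a different construction is needed. The one below applies at once to every target class that lies between the {\Konig} graphs and the stable graphs.

\begin{theorem}\label{thm:stable}
For every fixed $\varepsilon\in(0,1)$, it is NP-hard, and W[1]-hard with parameter $k$, to distinguish graphs with $\ked(G)\le k$ from graphs with $\sed(G)>kn^{1-\varepsilon}$.
\end{theorem}

\noindent\textbf{The Reduction.}
We reduce from \textsc{Clique}. A dense subgraph problem was also the starting point of Chandrasekaran et al.~\cite{additive}, who considered stabilization by increasing edge weights.

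Let $\Gamma$ have $\nu$ vertices and $m$ edges. Let $\kappa$ be the clique size, where we may assume $4\le\kappa\le\nu$, and put $K=\binom\kappa2$. Let $N\ge1$ be an integer.

A \emph{module} $Q$ consists of a set $A(Q)$ of $N+1$ vertices, a set $B(Q)$ of $N$ vertices, all edges between these two sets, and some edges inside $A(Q)$. One vertex of $A(Q)$ is designated as the \emph{port}. The graph $G$ has the following parts.
\begin{itemize}
\item For each $e\in E(\Gamma)$, there is a module $Q_e$ with exactly one edge inside $A(Q_e)$.
\item There are $K$ \emph{edge guards} and $\nu-\kappa$ \emph{vertex guards}. Each guard is a module $Q$ in which $A(Q)$ is a clique.
\item For each $e\in E(\Gamma)$, there is a vertex $z_e$ adjacent to the port of $Q_e$ and to the ports of all edge guards.
\item For each $v\in V(\Gamma)$, there is a vertex $w_v$ adjacent to all of $A(Q_e)$ for every edge $e\ni v$, and to the ports of all vertex guards.
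\end{itemize}
We call the vertices $z_e$ and $w_v$ \emph{connectors}.

\begin{claim}\label{cl:syes}
If $\Gamma$ has a clique $P$ of size $\kappa$, then $\ked(G)\le2K$.
\end{claim}
\begin{proof}
Let $I$ contain all vertices $z_e$, the vertices $w_v$ with $v\notin P$, the sets $A(Q_e)$ with $e\subseteq P$, and the set $B(Q)$ of every other module.

In each module, match $B(Q)$ to the vertices of $A(Q)$ other than the port. For $e\not\subseteq P$, match the port of $Q_e$ to $z_e$. Match the ports of the edge guards to the $K$ vertices $z_e$ with $e\subseteq P$. Match the ports of the vertex guards to the vertices $w_v$ with $v\notin P$. Finally, orient a Hamiltonian cycle of $\Gamma[P]$, and for $v\in P$ match $w_v$ to the port of $Q_e$, where $e$ is the edge leaving $v$. This shows that $I$ is admissible.

For each $e\subseteq P$, the set $I$ contains the edge inside $A(Q_e)$ and the edge from $z_e$ to the port of $Q_e$. It contains no other edge, so $e(I)=2K$.
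\end{proof}

\begin{claim}\label{cl:sno}
If $\sed(G)<N$, then $\Gamma$ has a clique of size $\kappa$.
\end{claim}
\begin{proof}
Let $G-F$ be stable with $|F|<N$. Take a matching $M$ and a fractional vertex cover $y$ of $G-F$ with $y(V)=|M|$. Call a module \emph{served} if $M$ matches one of its vertices to a connector $c$ with $y_c<1$.

Suppose that $Q$ is not served. By Observation~\ref{obs:slack}, every vertex of $Q$ that is not matched inside $Q$ has value $0$. So $y(Q)$ equals the number of edges of $M$ inside $Q$, which is at most $N$. For any $a\in A(Q)$, there are $N$ edge-disjoint perfect matchings between $A(Q)\setminus\{a\}$ and $B(Q)$. One of them avoids $F$, so $y(Q\setminus\{a\})\ge N$. Hence $y$ vanishes on $A(Q)$.

It follows that every guard $Q$ is served, since $A(Q)$ contains $\binom{N+1}{2}>|F|$ edges. Let $P=\{v:y_{w_v}=1\}$ and $j=|P|$. If $Q_e$ is not served and $v\in e$, then one of the $N+1$ edges from $w_v$ to $A(Q_e)$ avoids $F$, and so $v\in P$. Thus every unserved module is a module $Q_e$ with $e\subseteq P$.

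The $\nu-\kappa$ vertex guards are matched to distinct vertices $w_v$ with $v\notin P$, so $j\le\kappa$. There are $m+K+\nu-\kappa$ modules, and at most $m+\nu-j$ connectors have value less than $1$. So at least $K-\kappa+j$ modules are unserved, and
\[K-\kappa+j\le e_\Gamma(P)\le\binom j2.\]
This gives $\kappa(\kappa-3)\le j(j-3)$. Since $0\le j\le\kappa$ and $\kappa\ge4$, we must have $j=\kappa$. Then $e_\Gamma(P)\ge K$, so $P$ is a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Put $k=2K$ and $L=4(m+K+\nu)$, so that $n\le LN$. Choose an integer $N>(kL)^{1/\varepsilon}$ that is polynomially bounded in the size of $\Gamma$. Then $N>kn^{1-\varepsilon}$. The reduction takes polynomial time and $k$ depends only on $\kappa$, so Claims~\ref{cl:syes} and~\ref{cl:sno} give the theorem.
\end{proof}

\begin{corollary}
{\SED} is W[1]-hard. For every fixed $\varepsilon>0$, it has no approximation with ratio $n^{1-\varepsilon}$ in polynomial time unless $\mathrm P=\mathrm{NP}$, and none in FPT time unless $\mathrm{FPT}=\mathrm{W[1]}$.
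\end{corollary}

The exponent is optimal, because the $O(\Delta)$-approximation of~\cite{KS} has ratio $O(n)$.

\section{W[1]-completeness under Randomized Reductions}

\begin{theorem}\label{thm:member}
{\KED} and {\SED} both have randomized parameterized reductions to \textsc{Clique} with error probability at most $1/3$. Hence both are W[1]-complete under such reductions.
\end{theorem}

We use the following theorem of Chen, Flum and Grohe~\cite{CFG}. A problem is in W[1] if it is decided by a nondeterministic random access machine whose running time, addresses and register contents are bounded by $f(k)n^{O(1)}$, and whose guesses all occur within its last $f(k)$ steps, for a computable $f$.

We also need to evaluate matching numbers quickly after a few deletions. The technique for this is known~\cite{RV,BS,CKS}, and we include a proof of the form that we use.

\begin{lemma}\label{lem:oracle}
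Given a graph $H$ and an integer $\ell\ge1$, we can build tables in randomized time polynomial in $|V(H)|$ and $\ell$ such that the following holds with probability at least $9/10$. For all sets $Y$ of at most $\ell$ vertices and edges simultaneously, $\mu(H-Y)$ can be computed from the tables in a number of steps bounded by a computable function of $\ell$.
\end{lemma}
\begin{proof}
Subdividing an edge twice raises the matching number by one, and deleting the edge then corresponds to deleting its two subdividing vertices. So, after doubling $\ell$, we may assume that $Y$ contains only vertices.

Let $\mathrm{def}(H)=|V(H)|-2\mu(H)$. Form $H^+$ by adding $\mathrm{def}(H)+2\ell$ new vertices, each adjacent to all other vertices. Then $H^+$ has a perfect matching. The number $\mathrm{def}(H-Y)$ is the least number of new vertices that must be added to $H-Y$ to obtain a perfect matching, and it differs from $\mathrm{def}(H)$ by at most $\ell$. So it can be found by at most $3\ell+1$ tests of whether $H^+-Z$ has a perfect matching, with $|Z|\le4\ell$.

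Let $T$ be the Tutte matrix of $H^+$, and let $\nu$ be its order. By Tutte's theorem~\cite{LP}, $H^+-Z$ has a perfect matching exactly when the principal minor $\det T[\bar Z]$ on the complement of $Z$ is a non-zero polynomial. Evaluate $T$ at a random point over a prime field of size between $20\nu(\nu+1)$ and $40\nu(\nu+1)$, and store the inverse if it exists. Tabulate the field operations as well. By Jacobi's identity,
\[\det T[\bar Z]=\det T\cdot\det\bigl((T^{-1})[Z]\bigr),\]
so a determinant of order $|Z|$ tells us whether the evaluated minor vanishes.

If $H^+-Z$ has no perfect matching, the minor always vanishes. Otherwise $\det T\cdot\det T[\bar Z]$ is a non-zero polynomial of degree at most $2\nu$. By the Schwartz--Zippel lemma, it vanishes with probability at most $1/(10(\nu+1))$. We use $4\ell+1$ independent evaluations, and report a perfect matching if any of them does. A union bound over the at most $(\nu+1)^{4\ell}$ sets $Z$ completes the proof.
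\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Apply Lemma~\ref{lem:oracle} to $G$ and to its bipartite double cover, with $\ell=18k$. With probability at least $4/5$, we can then evaluate $\mu$ and $\mu_f$ after any $9k$ deletions from $G$. We describe a machine that is correct whenever this event occurs. With the random choices regarded as part of its input, the machine satisfies the conditions of~\cite{CFG}. The problem it decides therefore reduces to \textsc{Clique}, which proves the theorem.

For {\SED}, the machine guesses a set $F$ of at most $k$ edges and checks that $\mu(G-F)=\mu_f(G-F)$.

For {\KED}, it first computes a maximum matching $M$. A yes-instance has a vertex cover $C_0$ of size at most $|M|+k$. In FPT time we can find such a cover or conclude that there is none~\cite{LNRRS}, and in the latter case we reject. The machine then guesses three objects:
\begin{itemize}
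\item a set $F$ of at most $k$ edges;
\item a union $Q$ of at most $4k$ blocks of $M$, containing the ends of all edges of $F$ and all blocks that are irregular for $C_0$;
\item a subset $S\subseteq Q$.
\end{itemize}
Let $M'$ consist of the edges of $M$ outside $Q$. The machine accepts if
\begin{equation}\label{eq:test}
\mu_f(G-F-S)=|M'|\qquad\text{and}\qquad\mu(G-F)=|M'|+|S|.
\end{equation}

Suppose that $F$ is a solution, and let $C$ be a minimum vertex cover of $G-F$. Adding one end of each edge of $F$ gives a vertex cover $C'$ of $G$ with $|C'|\le|M|+k$. Let $Q$ be the union of the blocks that meet an edge of $F$ or are irregular for $C_0$ or $C'$. There are at most $4k$ such blocks by Observation~\ref{obs:blocks}. Put $S=C\cap Q$. Then $C\setminus Q=C'\setminus Q$ has size $|M'|$ and covers $G-F-S$, and $M'$ is a matching of this graph. This gives the first equality in~\eqref{eq:test}. The second holds because $\mu(G-F)=|C|$.

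Conversely, suppose that~\eqref{eq:test} holds. Take an optimal half-integral fractional vertex cover of $G-F-S$. By Observation~\ref{obs:slack}, its vertices of value $1/2$ form a union of edges of $M'$, and $C_0$ contains exactly one end of each of these edges. Round these values to $1$ on $C_0$ and to $0$ elsewhere. No vertex of value $1/2$ has a neighbour of value $0$, and $C_0$ covers all edges between vertices of value $1/2$. So we obtain a vertex cover of $G-F-S$ of size $|M'|$. Hence $\vc(G-F)\le|M'|+|S|=\mu(G-F)$, and $G-F$ is {\Konig}.
\end{proof}

\section{Conclusion}

The vertex and edge versions of deletion to {\Konig} graphs are much further apart than W[1]-hardness alone suggests. The vertex version is FPT and has a polylogarithmic approximation. For the edge version, every ratio $\varepsilon n$ is achievable in polynomial time, and no ratio $o(n)$ is achievable even in FPT time unless FPT $=$ W[1].

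We leave two questions open. First, our bounds for {\SED} agree only in the exponent: we exclude ratio $n^{1-\varepsilon}$, while ratio $O(n)$ is known. Does this problem admit ratio $o(n)$? Second, we have proved W[1]-completeness only under randomized reductions. A deterministic version of Lemma~\ref{lem:oracle}, even with FPT preprocessing time, would place both problems in W[1].

\end{document}
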